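\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\title{A short route from the Jacobi Dirichlet form to the Jacobi SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\dist}{dist}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Grothaus and Sauerbrey determined, for all real drift parameters, the closure of the test functions in the Dirichlet space of the Jacobi process and its orthogonal complement. They deduced that the associated Hunt process yields a maximal local solution to the Jacobi SDE. We give a short, self-contained proof of these results. A boundary estimate valid for all parameters and a monotonicity argument describe the Dirichlet space, without asymptotics of hypergeometric functions. The same estimate shows that the polynomials multiplied by a fixed weight form a core spanned by eigenfunctions. It\^o's formula applied to these eigenfunctions then identifies the process.

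\tableofcontents

\section{Introduction}
Fix $a,b\in\RR$ and $\sigma,d>0$. The Jacobi SDE is the equation
\begin{equation}\label{sde}
dY_t\,=\,(a-bY_t)\,dt\,+\,\sigma\sqrt{Y_t(d-Y_t)}\,dW_t
\end{equation}
on $[0,d]$, whose solutions are known in population genetics as Wright--Fisher diffusions. Their behavior at the endpoints is governed by
\[
\alpha=\frac{2(bd-a)}{\sigma^2d}-1\quad\text{and}\quad\beta=\frac{2a}{\sigma^2d}-1 .
\]
The drift at $0$ points inward, vanishes or points outward according as $\beta>-1$, $\beta=-1$ or $\beta<-1$. The reflection $x\mapsto d-x$ exchanges $\alpha$ and $\beta$, so it will usually suffice to treat one endpoint.

Grothaus and Sauerbrey \cite{GS} studied \eqref{sde} for all $\alpha,\beta\in\RR$ by means of a Dirichlet form. Their main result has an analytic part, the orthogonal decomposition of the Dirichlet space \cite[Theorems 3.7 and 3.8]{GS}, and a probabilistic part, the passage from the associated Hunt process to a maximal local solution of \eqref{sde} \cite[Theorem 5.9]{GS}. They prove the first by evaluating boundary limits of hypergeometric functions case by case. The second builds on the first, and it also uses the path theory of strongly local forms and a localized Yamada--Watanabe theorem. The analytic part can alternatively be reached through the general theory of scale functions and speed measures, see \cite[Section 2.2.3]{CF} and \cite{FYZ,Fuk,LY}. The closest result there is Li's description of the orthogonal complement \cite[Theorem 3.1]{Li}. It starts from the representation theorem and the core of \cite{LY}, and uses the monotone solutions of the eigenvalue equation together with their boundary behavior in Feller's classification. In this article we prove both parts for all parameters, without these tools and without using any result of \cite{GS}.

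The setting is that of \cite{GS}. On $(0,d)$ put
\[
m(x)=\frac{x^\beta(d-x)^\alpha}{d^{\alpha+\beta+1}},\qquad c(x)=\frac{\sigma^2}{2}x(d-x),\qquad w=cm .
\]
Then $w'=(a-bx)m$, so the generator of \eqref{sde} is
\[
Gf\,=\,cf''+(a-bx)f'\,=\,\frac{(wf')'}{m}.
\]
Let $K$ be the set of endpoints near which $m$ is not integrable, and $R$ the set of endpoints near which both $m$ and $1/w$ are integrable. Thus
\[
0\in K\iff\beta\le-1,\qquad 0\in R\iff-1<\beta<0,
\]
and likewise for $d$ and $\alpha$. The state space is $X=[0,d]\setminus K$, with the measure $dm=m\,dx$. We also need $X_*=(0,d)\cup R$, which is called $X\cap\tilde X$ in \cite{GS}. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(X,dm)$. The Dirichlet form is
\[
\EE(f,g)=\int_0^d f'g'\,w\,dx,\qquad
D(\EE)=\big\{f\in L^2\,\big|\,f'\in L^2((0,d),w\,dx)\big\}.
\]
Elements of $D(\EE)$ are identified with their locally absolutely continuous versions on $(0,d)$. Let $(L,D(L))$ be the generator of the form and $(T_t)_{t>0}$ its semigroup. For $\lambda>0$ the inner products $\EE_\lambda=\EE+\lambda(\cdot,\cdot)$ define equivalent Hilbert norms on $D(\EE)$. We denote by $\FF$ the closure of $C_c^\infty((0,d))$ and by $\FF_\lambda^\perp$ its $\EE_\lambda$-orthogonal complement.

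Several of the devices below are classical. Monotonicity of solutions to Sturm--Liouville equations is a standard tool in uniqueness problems for diffusion operators \cite{Wie,Ebe}, and the first identity in \eqref{three} is also used in \cite{GS,Li}. That invariant spaces of polynomials determine a law is the basic principle of polynomial diffusions, see \cite[Section 8.2]{EK} and \cite{CKT,FL}. Eigenfunctions of the form weight times polynomial go back to Kimura \cite{Kim} for $\alpha=\beta=-1$. For the corresponding Doob transforms see for instance \cite[Section 6.2]{SV}, and for the spectral theory of $G$ with arbitrary real parameters see \cite{GLPS}. As in \cite{Fuk}, we start from a diffusion and identify its form. Our contribution is the short argument assembled from these devices. Its main points are that $wf^2$ vanishes at both endpoints for every $f\in D(\EE)$, that the set $R$ emerges from a single monotonicity argument, and that each hypergeometric solution needs to be examined only at the endpoint where its series is centered.

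Section \ref{S2} contains two elementary facts about solutions to \eqref{sde}. In Section \ref{S3} we prove the analytic part (Theorems \ref{thmF} and \ref{thmperp}) and construct the core. In Section \ref{S4} we show that $(T_t)_{t>0}$ is the Feller semigroup of a solution killed on $K$. Section \ref{S5} contains the probabilistic part (Theorem \ref{thmmax}), whose proof does not depend on Theorems \ref{thmF} and \ref{thmperp}. We do not revisit the further results of \cite{GS}, such as the Sobolev embeddings and the hitting probabilities.

\section{Solutions to the Jacobi SDE}\label{S2}
We use the notion of solution from \cite[Section 2]{GS}. Relations between random variables are understood almost surely.

\begin{defi}
Let $W$ be a Brownian motion with respect to a filtration $\mathfrak F$ satisfying the usual conditions. A \emph{local solution} to \eqref{sde} consists of an adapted process $Y$ and a stopping time $\zeta$ such that $Y_{\cdot\wedge\zeta}$ is continuous and $[0,d]$-valued, $Y_\zeta\in\{0,d\}$ on $\{\zeta<\infty\}$, and
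\[
Y_{t\wedge\zeta}=Y_0+\int_0^{t\wedge\zeta}(a-bY_s)\,ds+\int_0^{t\wedge\zeta}\sigma\sqrt{Y_s(d-Y_s)}\,dW_s,\qquad t\ge0 .
\]
A local solution $(Y',\zeta')$ with the same $\mathfrak F$ and $W$ \emph{extends} $(Y,\zeta)$ if $\zeta'\ge\zeta$ and $Y'_{\cdot\wedge\zeta}=Y_{\cdot\wedge\zeta}$. The two are identified if also $\zeta'=\zeta$. The terms \emph{minimal} and \emph{maximal} refer to this order.
\end{defi}

\begin{lemma}\label{crit}
Let $(Y,\zeta)$ be a local solution.
\begin{enumerate}[label=(\roman*)]
\item If $Y_t\in(0,d)$ for all $t<\zeta$, then it is minimal.
\item If on $\{\zeta<\infty\}$ either $Y_\zeta=0$ and $\beta<-1$, or $Y_\zeta=d$ and $\alpha<-1$, then it is maximal.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because a local solution can only end in $\{0,d\}$. For (ii), let $(Y',\zeta')$ be an extension. By It\^o's formula,
\[
e^{b(t\wedge\zeta')}Y'_{t\wedge\zeta'}-a\int_0^{t\wedge\zeta'}e^{bs}\,ds
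\]
is a martingale. Optional stopping at $t\wedge\zeta$ gives, for $A=\{\zeta<t,\,Y_\zeta=0\}\in\mathfrak F_{t\wedge\zeta}$,
\[
0\,\le\,E\Big[\one_A\,e^{b(t\wedge\zeta')}Y'_{t\wedge\zeta'}\Big]\,=\,a\,E\Big[\one_A\int_\zeta^{t\wedge\zeta'}e^{bs}\,ds\Big].
\]
If $P(A)>0$, then $a<0$ by assumption, so $\zeta'=\zeta$ on $A$. Letting $t\to\infty$ and using the reflection, we obtain $\zeta'=\zeta$.
\end{proof}

Choose $\mu\in C_c^\infty(\RR)$ equal to $a-bx$ near $[0,d]$, and let $\nu=\sqrt{2c}$ on $[0,d]$ and $\nu=0$ elsewhere. This extends \eqref{sde} to the equation
\begin{equation}\label{sdeR}
dS_t\,=\,\mu(S_t)\,dt+\nu(S_t)\,dW_t
\end{equation}
on $\RR$. By Skorokhod's theorem, an SDE with bounded continuous coefficients has a weak solution for every starting point \cite[Theorem 5.4.22]{KS}. We will not need a uniqueness theorem.

\begin{lemma}\label{stay}
Let $S$ solve \eqref{sdeR} with $S_0=x\in X$, and let $\tau=\inf\{t\ge0\,|\,S_t\in K\}$. Then $S_t\in X$ for all $t<\tau$.
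\end{lemma}
\begin{proof}
By continuity it suffices to show that $S$ does not cross an endpoint belonging to $X$. If $0\in X$, then $\mu>0$ on some interval $[-\epsilon,0]$. Take a nonincreasing $\psi\in C^2(\RR)$ which is constant on $(-\infty,-\epsilon]$ and has zero set $[0,\infty)$. Then $\nu\psi'=\nu\psi''=0$ and $\mu\psi'\le0$. It\^o's formula gives $\psi(S_t)\le\psi(x)=0$, that is, $S_t\ge0$. The endpoint $d$ follows by reflection.
\end{proof}

\section{The Dirichlet space}\label{S3}
\subsection{Boundary behavior}
All boundary terms in this article are controlled by the following lemma. Part (i) is a quadratic variant of the calculation in \cite[Lemma 3.1]{GS}.

\begin{lemma}\label{bdry}
Let $f\in D(\EE)$.
\begin{enumerate}[label=(\roman*)]
\item The function $wf^2$ tends to $0$ at both endpoints.
\item The function $f$ extends continuously to $X_*$. For each $x\in X_*$ the functional $f\mapsto f(x)$ is bounded on $D(\EE)$.
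\end{enumerate}
\end{lemma}
\begin{proof}
The derivative
\[
(wf^2)'\,=\,(a-bx)\,mf^2+2\sqrt c\,(\sqrt m\,f)(\sqrt w\,f')
\]
is integrable on $(0,d)$, so $wf^2$ has a limit at each endpoint. Both limits are zero, because $wf^2/c=mf^2$ is integrable while $1/c$ is not integrable near either endpoint.

For (ii), let $I\subset X_*$ be a nondegenerate compact interval. Both $m$ and $1/w$ are integrable on $I$. By the Cauchy--Schwarz inequality, $\int_I|f'|\,dx\le(\int_Iw^{-1}dx)^{1/2}\EE(f,f)^{1/2}$, so $f$ is absolutely continuous on $I$. Moreover $\min_I|f|\le(\int_Im\,dx)^{-1/2}\|f\|$. The sum of these two bounds dominates $\max_I|f|$.
\end{proof}

This already contains \cite[Corollary 3.9]{GS}.

\begin{cor}
Let $f\in D(\EE)$ and let $x\searrow0$. Then $f(x)\to0$ if $\beta\le-1$, $f(x)$ has a finite limit if $-1<\beta<0$, and $(wf)(x)\to0$ if $\beta>-1$. The same holds at $d$ with $\alpha$ in place of $\beta$.
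\end{cor}
\begin{proof}
Near $0$ the weight $w$ is bounded away from zero if $\beta\le-1$ and bounded if $\beta>-1$. Now apply Lemma \ref{bdry}.
\end{proof}

The exponents
\[
p=\begin{cases}0,&\beta>-1,\\-\beta,&\beta\le-1,\end{cases}
\qquad
q=\begin{cases}0,&\alpha>-1,\\-\alpha,&\alpha\le-1\end{cases}
\]
allow us to treat all parameters together from now on.

\begin{lemma}\label{flux}
Let $u=x^pv$ near $0$, where $v$ is continuously differentiable up to $0$. Then $mu^2+wu'^2$ is integrable near $0$, and $wu'f\to0$ at $0$ for every $f\in D(\EE)$. The same holds at $d$ with $(d-x)^q$ in place of $x^p$.
\end{lemma}
\begin{proof}
We have $mu^2=O(x^{\beta+2p})$ with $\beta+2p>-1$, and $wu'^2=O(x^{|\beta+1|})$ is bounded. Hence $(wu'f)^2=(wu'^2)(wf^2)\to0$ by Lemma \ref{bdry} (i).
\end{proof}

\subsection{Orthogonal decomposition}
If $f\in\FF_\lambda^\perp$, then testing with $C_c^\infty((0,d))$ gives
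\begin{equation}\label{ode}
(wf')'\,=\,\lambda mf\quad\text{on }(0,d)
\end{equation}
in the sense of distributions. The right-hand side is continuous, so $f$ is a classical solution. The next statement is \cite[Theorem 3.8]{GS}.

\begin{thm}\label{thmF}
For all $\alpha,\beta\in\RR$ we have $\FF=\{f\in D(\EE)\,|\,f=0\text{ on }R\}$.
\end{thm}
\begin{proof}
The right-hand side is closed by Lemma \ref{bdry} (ii), so it contains $\FF$. It remains to show that an $f\in\FF_1^\perp$ vanishing on $R$ is zero. With $g=wf'$, equation \eqref{ode} gives
\begin{equation}\label{three}
(fg)'=\frac{g^2}{w}+mf^2,\qquad (f^2)'=\frac2w\,fg,\qquad (g^2)'=2m\,fg .
\end{equation}
Suppose that $fg>0$ at some point $x_0$. By the first identity $fg>0$ on $[x_0,d)$, and by the other two $f^2$ and $g^2$ are bounded away from zero there. Since
\[
\int_0^d\Big(\frac{g^2}{w}+mf^2\Big)\,dx\,=\,\EE_1(f,f)\,<\,\infty,
\]
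both $1/w$ and $m$ are integrable near $d$. Thus $d\in R$ and $f(d)\ne0$, a contradiction. If $fg<0$ at $x_0$, the same argument on $(0,x_0]$ gives $0\in R$ and $f(0)\ne0$. Hence $fg$ vanishes identically, and the first identity yields $f=0$.
\end{proof}

Let $\delta=(\alpha+\beta+1)/2$, choose $\gamma\in\mathbb C$ with $\gamma^2=\delta^2-2\lambda/\sigma^2$, and put
\begin{align*}
\xi_\lambda(x)&=\Big(\frac xd\Big)^p\,{}_2F_1\Big(\delta+p+\gamma,\,\delta+p-\gamma;\,\beta+2p+1;\,\frac xd\Big),\\
\eta_\lambda(x)&=\Big(1-\frac xd\Big)^q\,{}_2F_1\Big(\delta+q+\gamma,\,\delta+q-\gamma;\,\alpha+2q+1;\,1-\frac xd\Big).
\end{align*}
These are the real-valued functions of the same names in \cite{GS}, and the reflection exchanges them. In the variable $x/d$, equation \eqref{ode} is the hypergeometric equation with parameters $\delta+\gamma$, $\delta-\gamma$, $\beta+1$, and $\xi_\lambda$ is its series solution of exponent $p$ at $0$, see \cite[Section 2.3]{AAR}. We use only that $\xi_\lambda$ is a nonzero solution of \eqref{ode} to which Lemma \ref{flux} applies at $0$. The following is \cite[Theorem 3.7]{GS}.

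\begin{thm}\label{thmperp}
For every $\lambda>0$ the space $\FF_\lambda^\perp$ is as follows.
\[
\begin{array}{|c|c|c|}\hline
&\alpha\in(-1,0)&\alpha\notin(-1,0)\\\hline
\beta\in(-1,0)&\spa\{\xi_\lambda,\eta_\lambda\}&\spa\{\eta_\lambda\}\\\hline
\beta\notin(-1,0)&\spa\{\xi_\lambda\}&\{0\}\\\hline
\end{array}
\]
\end{thm}
\begin{proof}
For $z\in R$, Lemma \ref{bdry} (ii) and the Riesz theorem give $k_z\in D(\EE)$ with $\EE_\lambda(k_z,f)=f(z)$ for all $f\in D(\EE)$. By Theorem \ref{thmF}, $\FF_\lambda^\perp=\spa\{k_z\,|\,z\in R\}$. By reflection it suffices to show that $k=k_d$ is a nonzero multiple of $\xi_\lambda$ when $d\in R$.

Let $\chi$ be smooth, equal to $1$ near $0$ and equal to $0$ near $d$. Both $1-\chi$ and $\chi\xi_\lambda$ lie in $D(\EE)$ by Lemma \ref{flux}. Testing with the first shows $k\ne0$. Testing with the second and using \eqref{ode} for $k$ gives
\[
0\,=\,\EE_\lambda(k,\chi\xi_\lambda)\,=\,\int_0^d(wk'\chi\xi_\lambda)'\,dx\,=\,-\lim_{x\searrow0}(wk'\xi_\lambda)(x).
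\]
Also $w\xi_\lambda'k\to0$ at $0$, by Lemma \ref{flux}. The Wronskian $w(k'\xi_\lambda-\xi_\lambda'k)$ is constant by \eqref{ode}, so it vanishes. Hence $k$ and $\xi_\lambda$ are proportional.
\end{proof}

\subsection{Eigenfunctions and regularity}
Let $h(x)=x^p(d-x)^q$ and
\[
\CC\,=\,\{hQ\,|\,Q\text{ a polynomial}\}.
\]
The function $h$ is smooth on $X$, and its zero set in $[0,d]$ is $K$. So $\CC$ is contained in $C_0(X)$, the space of continuous functions on $[0,d]$ vanishing on $K$. It is contained in $D(\EE)$ by Lemma \ref{flux}.

\begin{prop}\label{core}
The space $\CC$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every $f\in C_c(X)$ is the limit, both uniformly and in $L^2$, of a sequence in $\CC$.
\item It is spanned by functions $\phi_0,\phi_1,\ldots\in D(L)$ which form an orthonormal basis of $L^2$ and satisfy $L\phi_n=G\phi_n=-\theta_n\phi_n$ with $\theta_n\ge0$.
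\item It is dense in $D(\EE)$, and $(\EE,D(\EE))$ is regular.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), extend $f/h$ by zero to $K$ and choose polynomials $Q_j\to f/h$ uniformly on $[0,d]$. Since $h$ is bounded and lies in $L^2$, we get $hQ_j\to f$ in both senses.

For (ii), let $\ell=ch'/h=\frac{\sigma^2}{2}(p(d-x)-qx)$. Since $p(\beta+p)=q(\alpha+q)=0$, the function
\[
\frac{Gh}{h}\,=\,\frac{(\ell mh)'}{mh}\,=\,\ell'+\ell\,\Big(\frac{\beta+p}{x}-\frac{\alpha+q}{d-x}\Big)
\]
is a constant $-\theta_0$, namely $\theta_0=\frac{\sigma^2}{2}(p+q)(p+q+\alpha+\beta+1)$. Therefore
\begin{equation}\label{conj}
G(hQ)\,=\,h\,(GQ+2\ell Q'-\theta_0Q),
\end{equation}
and $G$ preserves each space $\CC_n=\{hQ\,|\,\deg Q\le n\}$. For $u\in\CC$ and $f\in D(\EE)$, integration by parts gives $\EE(u,f)=-(Gu,f)$, since the boundary terms vanish by Lemma \ref{flux}. Hence $u\in D(L)$ and $Lu=Gu$. In particular $G$ is symmetric and nonpositive on $\CC$. The orthogonal complement of $\CC_{n-1}$ in $\CC_n$, where $\CC_{-1}=\{0\}$, is thus an invariant line, and we take a unit vector $\phi_n$ in it. The system is complete by (i).

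For (iii), if $f\in D(\EE)$ is $\EE_1$-orthogonal to $\CC$, then $(1+\theta_n)(\phi_n,f)=0$ for all $n$, so $f=0$. For $u\in\CC$ the truncations $u-((-\epsilon)\vee u\wedge\epsilon)$ have compact support in $X$. As $\epsilon\searrow0$ they converge to $u$ uniformly and, by dominated convergence, in $D(\EE)$. So $D(\EE)\cap C_c(X)$ is dense in $D(\EE)$ and, by (i), uniformly dense in $C_c(X)$. This is regularity.
\end{proof}

\section{The associated semigroup}\label{S4}
Let $X_\Delta=X\cup\{\Delta\}$ be the one-point compactification, with $\Delta$ isolated if $K=\emptyset$. Functions on $X$ are extended by $f(\Delta)=0$. For each $x\in X$ choose a weak solution $S$ of \eqref{sdeR} starting at $x$, and let $\tau$ be its hitting time of $K$. By Lemma \ref{stay}, the killed solution
\[
\bar S_t\,=\,\begin{cases}S_t,&t<\tau,\\\Delta,&t\ge\tau\end{cases}
\]
is a continuous $X_\Delta$-valued process. We put $\kappa_tf(x)=E[f(\bar S_t)]$.

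\begin{thm}\label{semigroup}
The operators $\kappa_t$ form a Feller semigroup on $C_0(X)$, and each $\bar S$ is a Markov process with this semigroup. Moreover $\kappa_tf=T_tf$ almost everywhere for every bounded Borel function $f\in L^2$.
\end{thm}
\begin{proof}
Let $\tau_j=\inf\{t\ge0\,|\,\dist(S_t,K)\le1/j\}$, with $\tau_j=\infty$ if $K=\emptyset$. Then $\tau_j\nearrow\tau$. Since $\phi_n$ is smooth on $X$ and $G\phi_n=-\theta_n\phi_n$, It\^o's formula shows that $e^{\theta_n(t\wedge\tau_j)}\phi_n(S_{t\wedge\tau_j})$ is a martingale. As $\phi_n\in C_0(X)$, bounded convergence shows that its limit $e^{\theta_nt}\phi_n(\bar S_t)$ is a martingale too. Denoting the filtration of the solution by $\mathfrak G$, we obtain
\[
\kappa_t\phi_n=e^{-\theta_nt}\phi_n=T_t\phi_n
\qquad\text{and}\qquad
E[\phi_n(\bar S_{s+t})\,|\,\mathfrak G_s]=\kappa_t\phi_n(\bar S_s).
\]
The $\kappa_t$ are positive contractions for the supremum norm, and $\CC$ is dense in $C_0(X)$. So the first formula shows that they form a strongly continuous semigroup on $C_0(X)$. The second extends from the $\phi_n$ to $C_0(X)$, which is the Markov property. Finally, $\kappa_tf=T_tf$ extends to $f\in C_c(X)$ by Proposition \ref{core} (i), and then to bounded Borel $f\in L^2$ by the monotone class theorem.
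\end{proof}

The next consequence is not needed below. It recovers \cite[Theorem 4.3]{GS} and supplies the constant asked for in \cite[Remark 3.17]{GS}.

\begin{cor}
The semigroup $(T_t)_{t>0}$ is conservative if and only if $\alpha,\beta>-1$. In all other cases $\theta_0>0$, and $\theta_0\|f\|^2\le\EE(f,f)$ for $f\in D(\EE)$, with equality for $f=h$.
\end{cor}
\begin{proof}
If $\alpha,\beta>-1$, then $\tau=\infty$ and $T_t\one=\one$. Otherwise $p+q>0$ and $p+q+\alpha+\beta+1>0$. Comparing leading coefficients in \eqref{conj} gives
\[
\theta_n\,=\,\frac{\sigma^2}{2}(n+p+q)(n+p+q+\alpha+\beta+1)\,\ge\,\theta_0\,>\,0,
\]
and the inequality follows by expansion in the $\phi_n$. Since $h\in L^1(X,dm)$, symmetry gives $\int h\,T_t\one\,dm=\int T_th\,dm=e^{-\theta_0t}\int h\,dm$. Hence $T_t\one\ne\one$.
\end{proof}

\section{The associated process}\label{S5}
A Hunt process on $X$ with transition function $(\rho_t)_{t>0}$ is \emph{associated} to $(\EE,D(\EE))$ if $\rho_tf=T_tf$ almost everywhere for all bounded Borel $f\in L^2$. Every Feller semigroup is the transition semigroup of a Hunt process \cite[Theorem I.9.4]{BG}, so such a process exists by Theorem \ref{semigroup}. From now on $\mathbf M=(\Omega,\mathfrak A,(Y_t),(P_x))$ is an arbitrary associated Hunt process, with life time $\zeta$.

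\subsection{Identification of the law}
To pass from almost every starting point to every point of $X_*$, we use two general facts on regular Dirichlet forms. For nonnegative Borel $f\in L^2$, the function $\rho_tf$ is a quasi-continuous version of $T_tf$ \cite[Theorem 4.2.3]{FOT}. Quasi-continuous functions which agree almost everywhere agree outside a set of capacity zero \cite[Lemma 2.1.4]{FOT}. The first step of the following proof is the same as in \cite[Theorem 3.14]{GS}.

\begin{prop}\label{law}
For every $x\in X_*$, the process $Y$ under $P_x$ has the same law on the space of c\`adl\`ag $X_\Delta$-valued paths as the killed solution $\bar S$ starting at $x$.
\end{prop}
\begin{proof}
Let $y\in X_*$. If $f\in D(\EE)$ satisfies $f\ge1$ almost everywhere on a neighborhood of $y$, then $f(y)\ge1$. By Lemma \ref{bdry} (ii), $\EE_1(f,f)$ is then at least a positive constant depending only on $y$. So every point of $X_*$ has positive capacity.

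For $0\le f\in C_c(X)$, the function $\kappa_tf$ is a continuous version of $T_tf$. The two facts above therefore give $\rho_tf=\kappa_tf$ on all of $X_*$. Applied to $f=\one_{X\setminus X_*}$, for which $T_tf=0$, they give $\rho_tf=0$ on $X_*$. Thus for $y\in X_*$ the measures $\rho_t(y,\cdot)$ and $\kappa_t(y,\cdot)$ on $X$ coincide and are carried by $X_*$. By the Markov property, $Y$ and $\bar S$ have the same finite-dimensional distributions, and these determine the law.
\end{proof}

\subsection{Maximal and minimal local solutions}
Fix $x\in X_*$. Let $\Lambda$ be the event that $Y$ starts at $x$ and is continuous in $X_\Delta$. It has probability one by Proposition \ref{law}. On $\Lambda\cap\{\zeta<\infty\}$ we have $\dist(Y_t,K)\to0$ as $t\nearrow\zeta$, so by continuity $Y_t$ converges in $\RR$ to a single point $z\in K$. Let $u_z$ solve $u_z'=\mu(u_z)$ with $u_z(0)=z$. Following \cite{GS}, we define on $\Lambda$
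\[
Z_t=\begin{cases}Y_t,&t<\zeta,\\u_z(t-\zeta),&t\ge\zeta,\end{cases}
\qquad
\tilde\zeta=\begin{cases}\zeta,&\zeta<\infty\text{ and }\mu(z)\ne0,\\\infty,&\text{otherwise},\end{cases}
\]
and put $Z=0$ and $\tilde\zeta=0$ outside $\Lambda$. If $\mu(z)=0$, then $u_z$ is constant. Otherwise $z=0$ and $\beta<-1$, or $z=d$ and $\alpha<-1$, and $u_z$ moves strictly monotonically away from $[0,d]$. Hence $Z$ is continuous, and on $\Lambda$
\begin{equation}\label{after}
\nu(Z_t)=0\ \text{ for }t\ge\zeta,\qquad\tilde\zeta=\inf\{t\ge0\,|\,Z_t\notin[0,d]\}.
\end{equation}

Let $\mathfrak F^{P_x}$ be the usual augmentation under $P_x$ of the filtration generated by $Y$. Take a second filtered probability space carrying a Brownian motion $W'$. Let $(\Omega^\dag,\mathfrak A^\dag,P^\dag)$ be its completed product with $(\Omega,\mathfrak F^{P_x}_\infty,P_x)$, and $\mathfrak F^\dag$ the usual augmentation of the product filtration. We can now prove \cite[Theorem 5.9]{GS}.

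\begin{thm}\label{thmmax}
For all $\alpha,\beta\in\RR$ and $x\in X_*$ there is an $\mathfrak F^\dag$-Brownian motion $W^\dag$ for which $Z$ solves \eqref{sdeR} with $Z_0=x$. The pair $(Z,\tilde\zeta)$ is then a maximal local solution to \eqref{sde}.
\end{thm}
\begin{proof}
On $\Lambda$ we have $Z_{t\wedge\zeta}=\lim_{j\to\infty}Y_{t_j}$, where $t_j$ is the last of the times $0,t/j,2t/j,\dots,t$ at which $Y\ne\Delta$. So $Z_{t\wedge\zeta}$ is a measurable function of $(Y_s)_{s\le t}$, and the same function applied to $\bar S$ gives $S_{t\wedge\tau}$. In particular $Z$ is adapted. Put
\[
M_t=Z_t-x-\int_0^t\mu(Z_s)\,ds,\qquad V_t=\int_0^t\nu(Z_s)^2\,ds .
\]
Both processes are constant after $\zeta$, by the equation for $u_z$ and \eqref{after}. Proposition \ref{law} therefore shows that $(Y,M,V)$ has the law of
\[
\Big(\bar S,\ \int_0^{\cdot\wedge\tau}\nu(S_s)\,dW_s,\ \int_0^{\cdot\wedge\tau}\nu(S_s)^2\,ds\Big).
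\]
Consequently $M$ and $M^2-V$ are martingales for the completed filtration of $Y$. They are continuous and bounded on bounded time intervals, so they remain martingales under the usual augmentation and the independent enlargement. Thus $M$ is an $\mathfrak F^\dag$-martingale with $\langle M\rangle=V$.

We conclude with Doob's classical construction. The process
\[
W^\dag_t\,=\,\int_0^t\frac{\one_{\{\nu(Z_s)>0\}}}{\nu(Z_s)}\,dM_s+\int_0^t\one_{\{\nu(Z_s)=0\}}\,dW'_s
\]
is a continuous local martingale with quadratic variation $t$, hence a Brownian motion by L\'evy's theorem. Since $dV$ does not charge $\{s\,|\,\nu(Z_s)=0\}$, we have
\[
\int_0^t\nu(Z_s)\,dW^\dag_s\,=\,\int_0^t\one_{\{\nu(Z_s)>0\}}\,dM_s\,=\,M_t,
\]
which is \eqref{sdeR}. By \eqref{after}, $\tilde\zeta$ is a stopping time and $(Z,\tilde\zeta)$ is a local solution to \eqref{sde}. It satisfies the assumption of Lemma \ref{crit} (ii) by the definition of $\tilde\zeta$, so it is maximal.
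\end{proof}

The companion statement \cite[Corollary 5.14]{GS} follows at once.

\begin{cor}
Let $x\in(0,d)$, and let $\hat\zeta=\inf\{t\ge0\,|\,Y_t\notin(0,d)\}$ be the life time of the restriction of $\mathbf M$ to $(0,d)$. Then the local solution $(Z,\hat\zeta)$ to \eqref{sde} is minimal.
\end{cor}
\begin{proof}
On $\Lambda$, the time $\hat\zeta$ is the first time at which $Z$ hits $\{0,d\}$. So $(Z,\hat\zeta)$ is a local solution by Theorem \ref{thmmax}, and Lemma \ref{crit} (i) applies.
\end{proof}

\begin{rem}
Capacity enters only because $\mathbf M$ is an arbitrary associated process. For the Hunt process with transition function $(\kappa_t)_{t>0}$, Proposition \ref{law} holds for every $x\in X$ directly by Theorem \ref{semigroup}. For this process Theorem \ref{thmmax} therefore extends to the starting points in $X\setminus X_*$.
\end{rem}

\end{document}
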